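# An elementary proof of concentration for empirical extremal variograms

Claude

*Autonomous unpublished manuscript*

**Abstract.** High-dimensional guarantees for learning extremal graphical models rest on a concentration bound for the empirical extremal variogram due to Engelke, Lalancette and Volgushev. We give a short proof of this bound that uses neither empirical process theory nor strong approximations. The effect of ranking is controlled one margin at a time and transferred to the variogram by Hölder's inequality. What remains is a sample variance of conditionally independent variables. The argument yields the sharper of the two original bounds without the density assumption previously imposed for it.

## 1. Introduction

Assessing the risk of floods or financial losses often requires a description of how many variables become large together. The extremal graphical models of Engelke and Hitz (2020) provide such a description through a sparse graph. Most methods for estimating this graph start from the extremal variogram of Engelke and Volgushev (2022), a matrix that serves as a covariance matrix for the tail. Its estimator is a sample variance of differences of log-ranks, computed from the $k$ out of $n$ observations that are largest in a given coordinate.

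The main theorem of Engelke, Lalancette and Volgushev (2021, Theorem 1), henceforth ELV, bounds the entry-wise error of this estimator in dimension $d$. Under a second order condition with exponent $\xi$, and outside an event of probability $Md^3e^{-c\lambda^2}$, the error is at most a constant multiple of
$$
\Big(\frac kn\Big)^{\xi}\log^2(n/k)+\frac{(1+\lambda)\log^2(n/k)}{\sqrt k}.
$$
Under an additional bound on the densities of the bivariate tail copulas, they remove the logarithm from the second term.

Their proof expresses the error through eight integrals of empirical tail copulas, each of which is split into a bias and three stochastic parts. It uses the strong approximation of the quantile process by Csörgő and Révész (1978), concentration of Gaussian suprema, a maximal inequality for VC classes and Talagrand's inequality. The sharper bound requires a further series of estimates on increments of the tail copula.

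The contribution of this paper is a proof whose only tools are Chernoff's bound for the binomial distribution, Bernstein's inequality and Hoeffding's covariance identity. It rests on one observation. Replacing a log-rank by the logarithm of the underlying rescaled uniform variable causes an error of order $r^{-1/2}$ at rank $r$. Whatever the dependence between the coordinates, the $k$ selected observations have *distinct* ranks in each of them. The empirical $L^p$ norm of their errors should therefore be at most of order
$$
\Big(\frac1k\sum_{r=1}^k r^{-p/2}\Big)^{1/p}.
$$
For $p=2$ this loses a factor $\sqrt{\log k}$, but for $p=4/3$ it is of order $k^{-1/2}$. Hölder's inequality transfers this bound to the sample variance at the price of a fourth moment. No increment of a tail copula has to be estimated, so the sharper bound follows without any density assumption.

Section 2 recalls the model, Section 3 states the theorem, and Section 4 mentions two remaining questions. The complete proof is in the Supplementary Material below, whose sections and equations carry the prefix "S".

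### 1.1 Related work on concentration for multivariate extremes

Engelke and Volgushev (2022) prove consistency of the empirical variogram in fixed dimension. Their high-dimensional results use the bound of ELV as an input, as do those of Wan and Zhou (2023) and Capel et al. (2026). We know of no other proof of that bound.

Finite-sample results for other rank-based tail statistics are due to Goix et al. (2015), Clémençon et al. (2023) and Bücher et al. (2026). They concern tail dependence functions on bounded sets or angular measures, whereas the variogram involves an unbounded function of coordinates that need not be extreme. Hu and Segers (2026) prove asymptotic normality of different variogram estimators, in which the non-extreme values are clipped. We clip the most extreme values instead, and only inside the proof.

Several ingredients of our argument have precedents. Comparing rank scores with scores of uniform variables in a mean norm goes back to Hájek (1961), and Ruymgaart et al. (1972) use Hölder's inequality for products of unbounded scores. Quaini and Zhou (2026) compare a rank-based tail estimator with its known-margin version to obtain consistency. Conditioning on an order statistic to recover independence is classical (Kaufmann and Reiss, 1992), and is applied to tail index estimation by Boucheron and Thomas (2015) and Bobbia et al. (2021). From ELV we retain the use of Bernstein's inequality for truncated logarithms, and the idea of bounding the bias by integrating distribution functions. The step that replaces their process theory is Lemma S3, which controls the rank errors simultaneously over all subsamples of size $k$.

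### Notation

We write $[n]=\{1,\dots,n\}$ and $V=[d]$. Functions, inequalities, maxima $\vee$ and minima $\wedge$ act on vectors coordinate by coordinate, and $x_+=x\vee0$. The subvector of $\mathbf x$ indexed by $J$ is $\mathbf x_J$. The largest absolute entry of a vector or matrix is $\|\cdot\|_\infty$, and $\rightsquigarrow$ denotes convergence in distribution.

## 2. Background

### 2.1 Threshold exceedances and their limits

A random vector $\mathbf Y$ with values in $\mathcal L=\{\mathbf y\in[0,\infty)^d:\|\mathbf y\|_\infty>1\}$ is multivariate Pareto if $\mathbb P(Y_i>1)$ does not depend on $i$ and $\mathbb P(\mathbf Y\in tA)=t^{-1}\mathbb P(\mathbf Y\in A)$ for all $t\ge1$ and Borel sets $A\subset\mathcal L$.

Let $\mathbf X$ have continuous marginal distribution functions $F_i$, so that the variables $U_i=1-F_i(X_i)$ are uniform on $(0,1)$. Throughout, $\mathbf X$ is in the domain of attraction of $\mathbf Y$, meaning that
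$$
\big(q/\mathbf U\ \big|\ \min\nolimits_i U_i<q\big)\rightsquigarrow\mathbf Y,\qquad q\downarrow0.
$$
For $m\in V$, let $\mathbf Y^{(m)}$ have the law of $\mathbf Y$ given $Y_m>1$, an event of probability at least $1/d$. Homogeneity gives $\mathbb P(Y_m=1)\le t\,\mathbb P(Y_m=t)$ for every $t\ge1$. A distribution has only countably many atoms, so $\mathbb P(Y_m=1)=0$. We may therefore condition both sides of the limit on the $m$th coordinate exceeding one, which gives
$$
\big(q/\mathbf U\ \big|\ U_m<q\big)\rightsquigarrow\mathbf Y^{(m)}.\tag{2.1}
$$

### 2.2 Extremal variograms

The extremal variogram with root $m$ and its average over the roots are
$$
\Gamma^{(m)}_{ij}=\operatorname{Var}\big(\log Y^{(m)}_i-\log Y^{(m)}_j\big),\qquad \Gamma=\frac1d\sum_{m\in V}\Gamma^{(m)}.
$$
Under Assumption 1 below, these variances exist and are finite; see Lemma S1.

## 3. Empirical variograms and their concentration

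### 3.1 The estimator

Let $\mathbf X_1,\dots,\mathbf X_n$ be independent copies of $\mathbf X$, and put $U_{ti}=1-F_i(X_{ti})$. Let $r_{ti}$ be the rank of $X_{ti}$ among $X_{1i},\dots,X_{ni}$, counted from the largest. Almost surely there are no ties, and $r_{ti}$ is also the rank of $U_{ti}$ counted from the smallest. The set $T_m=\{t\in[n]:r_{tm}\le k\}$ then has $k$ elements. The empirical variograms are
$$
\widehat\Gamma^{(m)}_{ij}=\frac1k\sum_{t\in T_m}\Big(\log\frac{r_{ti}}{r_{tj}}\Big)^2-\Big(\frac1k\sum_{t\in T_m}\log\frac{r_{ti}}{r_{tj}}\Big)^2,\qquad \widehat\Gamma=\frac1d\sum_{m\in V}\widehat\Gamma^{(m)}.\tag{3.1}
$$
ELV use the normalization $1/k$ in their proof and $1/(k+1)$ in their definition. The theorem below covers both.

### 3.2 The concentration bound

For an ordered set $J$ of indices, let $R_J(\mathbf x)=\lim_{q\downarrow0}q^{-1}\mathbb P(\mathbf U_J\le q\mathbf x)$ be the tail copula. The following condition is Assumption 1 of ELV. It concerns triples, so $d\ge3$ is understood.

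**Assumption 1** (Extended second order condition). There are constants $\xi>0$ and $K<\infty$ such that, for every ordered triple $J$ of distinct indices and every $q\in(0,1]$,
$$
\sup_{\mathbf x\in[0,1/q]^2\times[0,1]}\big|q^{-1}\mathbb P(\mathbf U_J\le q\mathbf x)-R_J(\mathbf x)\big|\le Kq^\xi.\tag{3.2}
$$

**Theorem 1.** *Under Assumption 1, there are a constant $C$ depending only on $K$ and $\xi$, and a universal constant $M$, such that for all integers $2\le k\le n/2$ and all $0\le\lambda\le\sqrt k/(\log n)^2$,*
$$
\mathbb P\bigg(\max_{m\in V}\big\|\widehat\Gamma^{(m)}-\Gamma^{(m)}\big\|_\infty>C\Big\{\Big(\frac kn\Big)^{\xi}\log^2(n/k)+\frac{1+\lambda}{\sqrt k}\Big\}\bigg)\le Md^3e^{-\lambda^2/3}.
$$
*The same bound holds for $\|\widehat\Gamma-\Gamma\|_\infty$. Both bounds also hold with the normalization $1/(k+1)$.*

*Remark 1* (Comparison with ELV). Theorem 1 of ELV assumes $n^\zeta\le k\le n/2$ for some $\zeta\in(0,1)$, and takes $\lambda$ between $0$ and $\sqrt k/(\log n)^4$. These conditions force $k\ge2$ and $\log n>1$, so they imply ours. The bound above is their sharper bound. It also implies their weaker one, since $\log(n/k)\ge\log2$. Both parts of their theorem thus follow, while their density condition (Assumption 2) and the restriction $k\ge n^\zeta$ are not needed.

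The next example satisfies Assumption 1 but not the density condition.

*Example 1* (Discrete dependence). Let $\mathbf X=\Pi\mathbf A$, where $\Pi$ is standard Pareto and $\mathbf A$ is independent of $\Pi$, takes finitely many values in $[1/b,b]^d$ for some $b>1$, and satisfies $\mathbb EA_i=1$. Then $1-F_i(x)=1/x$ for $x\ge b$. If some $U_m\le b^{-3}$, all coordinates of $\mathbf X$ are at least $b$, and so $\mathbf U=1/\mathbf X$. For $q\le b^{-3}$, the law of $q/\mathbf U$ given $\min_iU_i<q$ is therefore free of $q$, and the left-hand side of (3.2) vanishes with $R_J(\mathbf x)=\mathbb E\min_{h\in J}x_hA_h$. That left-hand side never exceeds one, so Assumption 1 holds for every $\xi$ with $K=b^{3\xi}$. The bivariate tail copulas put all their mass on finitely many rays and have no densities.

## 4. Extensions and future work

The proof bounds the effect of ranking without identifying its leading term. It therefore gives no linearization of the kind that Bücher et al. (2026) use for inference, and it would be useful to know whether one can be obtained by similarly elementary means. We also leave open whether the factor $\log^2(n/k)$ in the bias is necessary under Assumption 1.

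---

# SUPPLEMENTARY MATERIAL

Section S1 proves Theorem 1. The three classical facts that it uses are stated in Section S2.

## S1. Proof of Theorem 1

### S1.1 Notation and structure of the proof

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ depending only on $K$ and $\xi$. The theorem is trivial for $\lambda<1$ once $M\ge e^{1/3}$, so we assume $\lambda\ge1$. Put
$$
\delta=\frac{\lambda}{\sqrt k},\qquad \beta=\Big(\frac kn\Big)^\xi\log^2(n/k).
$$
The hypotheses give $n\ge4$ and
$$
\delta(\log n)^2\le1,\qquad 1\le\lambda^2\le k.\tag{S1.1}
$$

Fix $i,j,m\in V$ with $i\ne j$, allowing $m\in\{i,j\}$, and write $T=T_m$. For $a=(a_t)_{t\in T}$, let
$$
\langle a\rangle=\frac1k\sum_{t\in T}a_t,\qquad \|a\|_{T,p}=\langle|a|^p\rangle^{1/p},\qquad \operatorname{var}_T(a)=\langle a^2\rangle-\langle a\rangle^2.
$$
We compare the log-ranks with a clipped version based on the true margins:
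$$
\widehat D_t=\log r_{ti}-\log r_{tj},\qquad D_t=\log(nU_{ti}\vee\lambda^2)-\log(nU_{tj}\vee\lambda^2).
$$
Both lie in $[-\log n,\log n]$, and $\widehat\Gamma^{(m)}_{ij}=\operatorname{var}_T(\widehat D)$.

Lemma S1 bounds the bias at a fixed threshold. Lemma S2 shows that $\operatorname{var}_T(D)$ is close to $\Gamma^{(m)}_{ij}$, and Lemma S3 shows that $\widehat D$ is close to $D$. Section S1.4 combines the last two statements.

### S1.2 The bias term

For $q,\tau\in(0,1]$, let $\mathbf Z^q$ have the law of $\log(\mathbf U/q)$ given $U_m<q$, and set
$$
\mathbf Z^{q,\tau}=\mathbf Z^q\vee\log\tau,\qquad D^{q,\tau}=Z_i^{q,\tau}-Z_j^{q,\tau}.
$$

**Lemma S1.** *Under Assumption 1, $\Gamma^{(m)}_{ij}$ is well defined and finite. For all $q,\tau\in(0,1]$,*
$$
\mathbb E|D^{q,\tau}|^8\lesssim1,\qquad \big|\operatorname{Var}(D^{q,\tau})-\Gamma^{(m)}_{ij}\big|\lesssim q^\xi\log^2(e/q)+\sqrt\tau.
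$$

*Proof.* **Comparison of two thresholds.** Choose a triple $J$ of distinct indices that contains $i$ and $j$ and ends in $m$. Let $H_q$ be the distribution function of $\mathbf Z^q_J$, and let $\mathbf b_q=(\log(1/q),\log(1/q),0)$. Then $\mathbf Z_J^q\le\mathbf b_q$, and
$$
H_q(\mathbf z)=q^{-1}\mathbb P(\mathbf U_J\le qe^{\mathbf z}),\qquad \mathbf z\le\mathbf b_q.
$$
Let $q'\le q$, so that $\mathbf b_q\le\mathbf b_{q'}$. For $\mathbf z\le\mathbf b_q$, both $H_q(\mathbf z)$ and $H_{q'}(\mathbf z)$ are within $Kq^\xi$ of $R_J(e^{\mathbf z})$, by (3.2). Since $H_q(\mathbf b_q)=1$, it follows that
$$
\mathbb P(\mathbf Z_J^{q'}\not\le\mathbf b_q)\le2Kq^\xi.\tag{S1.2}
$$
For arbitrary $\mathbf z$, replacing $\mathbf z$ by $\mathbf z\wedge\mathbf b_q$ leaves $H_q$ unchanged and changes $H_{q'}$ by at most this probability. Hence
$$
\sup_{\mathbf z\in\mathbb R^3}|H_q(\mathbf z)-H_{q'}(\mathbf z)|\le4Kq^\xi,\qquad q'\le q.\tag{S1.3}
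$$

**Tails.** Let $h\in J$, $s\ge0$ and $q'\in(0,1]$. If $q'\le e^{-s}$, then (S1.2) with $q=e^{-s}$ gives $\mathbb P(Z_h^{q'}>s)\le2Ke^{-\xi s}$. If $q'>e^{-s}$, this probability is zero. Also,
$$
\mathbb P(Z^{q'}_h\le-s)\le\mathbb P(U_h\le q'e^{-s})/q'=e^{-s}.\tag{S1.4}
$$
The variable $Z_h^{q'}$ has no atoms, so with $\alpha=\xi\wedge1$,
$$
\mathbb P(|Z_h^{q'}|\ge s)\le(1+2K)e^{-\alpha s}.\tag{S1.5}
$$
The clipped variables obey the same bound, because $|Z_h^{q',\tau}|\le|Z_h^{q'}|$. This proves the first inequality of the lemma.

By (2.1), $\exp(-\mathbf Z_J^{q'})\rightsquigarrow\mathbf Y_J^{(m)}$ as $q'\downarrow0$. By (S1.5), the family $\mathbf Z_J^{q'}$ is tight in $\mathbb R^3$ and has uniformly integrable squares. Thus $\mathbf Y_J^{(m)}$ has positive coordinates, $\mathbf Z_J^{q'}\rightsquigarrow-\log\mathbf Y_J^{(m)}$, and
$$
\operatorname{Var}(Z_i^{q'}-Z_j^{q'})\longrightarrow\Gamma^{(m)}_{ij}<\infty.\tag{S1.6}
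$$

**Covariances.** Let $q'\le q$. By (S1.4), clipping changes $\mathbf Z_J^q$ with probability at most $3\tau$. By (S1.3), the distribution functions of $\mathbf Z_J^{q,\tau}$ and $\mathbf Z_J^{q'}$ then differ by at most $4Kq^\xi+3\tau$, and so do those of their margins.

For $g,h\in\{i,j\}$, apply Hoeffding's identity (S2.4) to the pairs $(Z_g^{q,\tau},Z_h^{q,\tau})$ and $(Z_g^{q'},Z_h^{q'})$. The two integrands differ by at most $3(4Kq^\xi+3\tau)$. By (S2.5) and (S1.5), each is also at most $(1+2K)e^{-\alpha(|u|\vee|v|)}$ in absolute value. Therefore
$$
\big|\operatorname{Cov}(Z_g^{q,\tau},Z_h^{q,\tau})-\operatorname{Cov}(Z_g^{q'},Z_h^{q'})\big|\lesssim I(q^\xi)+I(\tau),
$$
where, for $\eta\in(0,1]$,
$$
I(\eta)=\iint_{\mathbb R^2}\big(\eta\wedge e^{-\alpha(|u|\vee|v|)}\big)\,du\,dv=8\int_0^\infty s\,(\eta\wedge e^{-\alpha s})\,ds\lesssim\eta\log^2(e/\eta).
$$
The last step follows by splitting the integral at $s=\alpha^{-1}\log(1/\eta)$. In particular, $I(q^\xi)\lesssim q^\xi\log^2(e/q)$ and $I(\tau)\lesssim\sqrt\tau$. To finish, expand the variance of a difference into covariances, let $q'\downarrow0$ and use (S1.6). $\square$

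### S1.3 The stochastic error terms

#### S1.3.1 The error with known margins

**Lemma S2.** *Under Assumption 1, with probability at least $1-8e^{-\lambda^2/3}$,*
$$
\|D\|_{T,4}\lesssim1,\qquad \big|\operatorname{var}_T(D)-\Gamma^{(m)}_{ij}\big|\lesssim\beta+\delta.
$$

*Proof.* Let $Q$ be the $(k+1)$th smallest of $U_{1m},\dots,U_{nm}$. Given $T$ and $Q=q$, the vectors $(\mathbf U_t)_{t\in T}$ are independent, each with the law of $\mathbf U$ given $U_m<q$. To see this, fix a $k$-element set $S\subset[n]$ and an index $s\notin S$, and condition on $U_{sm}=q$. The event $\{T=S,\ Q=U_{sm}\}$ then says that $U_{tm}<q$ for $t\in S$ and $U_{tm}>q$ for $t\notin S\cup\{s\}$. These are separate restrictions on independent vectors.

By (S2.1) and (S2.2) with $r=k+1$ and $z=1$, we have
$$
k/e\le nQ\le2ek
$$
except with probability at most $2e^{-k/3}\le2e^{-\lambda^2/3}$. Condition on $T$ and on a value $Q=q$ in this range, and put $\tau=\lambda^2/(nq)$. By (S1.1),
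$$
\tau\le e\delta^2\le e/(\log4)^4<1.
$$
The variables $(D_t)_{t\in T}$ are now independent copies of $D^{q,\tau}$. Since $n/k\ge2$, Lemma S1 gives
$$
\big|\operatorname{Var}(D^{q,\tau})-\Gamma^{(m)}_{ij}\big|\lesssim\beta+\delta.\tag{S1.7}
$$

For $\ell\in\{1,2,4\}$, the powers $D_t^\ell$ are bounded by $(\log n)^\ell$ in absolute value. Their conditional second moments are $\lesssim1$ by Lemma S1. By Bernstein's inequality (S2.3), with conditional probability at least $1-6e^{-\lambda^2}$,
$$
\big|\langle D^\ell\rangle-\mathbb E[(D^{q,\tau})^\ell]\big|\lesssim\delta+\delta^2(\log n)^\ell,\qquad \ell\in\{1,2,4\}.
$$
By (S1.1), the right-hand side is at most $2$ for $\ell=4$ and at most $2\delta$ for $\ell\le2$. The first case gives $\|D\|_{T,4}\lesssim1$. The second gives $|\operatorname{var}_T(D)-\operatorname{Var}(D^{q,\tau})|\lesssim\delta$. Combine this with (S1.7) and integrate over $(T,Q)$. $\square$

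#### S1.3.2 The error due to ranking

The next lemma concerns a single uniform sample and does not use Assumption 1.

**Lemma S3.** *Let $U_{(1)}<\dots<U_{(n)}$ be the order statistics of $n$ independent uniform variables on $(0,1)$. Let $k\in[n]$, $\lambda\ge1$ and*
$$
\varepsilon_r=\log\frac{nU_{(r)}\vee\lambda^2}{r},\qquad r\in[n].
$$
*There is a universal constant $M_0$ such that, with probability at least $1-M_0e^{-\lambda^2/3}$,*
$$
\max_{S\subset[n],\,|S|=k}\Big(\frac1k\sum_{r\in S}|\varepsilon_r|^{4/3}\Big)^{3/4}\le\frac{4\lambda}{\sqrt k}.
$$

*Proof.* **A single rank.** Put $W_r=\sqrt r\,|\varepsilon_r|/\lambda$. We claim that
$$
\mathbb P(W_r>x)\le2e^{-\lambda^2x/3},\qquad x\ge1.\tag{S1.8}
$$
Let $z=\lambda x/\sqrt r$. Since $re^z\ge rz^2\ge\lambda^2$, the event $\varepsilon_r>z$ implies $nU_{(r)}>re^z$. By (S2.1), its probability is at most $e^{-\lambda^2x^2/2}$. The event $\varepsilon_r<-z$ implies $nU_{(r)}<re^{-z}$, and it is empty unless $r>\lambda^2$. In that case $r(z\wedge z^2)\ge\lambda^2x$, so (S2.2) bounds its probability by $e^{-\lambda^2x/3}$. This proves (S1.8).

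Since $\lambda^2x\ge\lambda^2+x-1$ for $x\ge1$, integration gives
$$
\mathbb E(W_r^4-1)_+=\int_1^\infty4x^3\,\mathbb P(W_r>x)\,dx\le c_0e^{-\lambda^2/3},\qquad c_0=8\int_1^\infty x^3e^{-(x-1)/3}\,dx.
$$

**All subsets.** Define weights $w_r=(k/r)^{2/3}\wedge(k/r)^2$. They satisfy
$$
\sum_{r=1}^nw_r\le k^{2/3}\sum_{r\le k}r^{-2/3}+k^2\sum_{r>k}r^{-2}\le4k.
$$
By Markov's inequality, the event
$$
\sum_{r=1}^nw_r(W_r^4-1)_+\le k\tag{S1.9}
$$
has probability at least $1-4c_0e^{-\lambda^2/3}$.

Let $y_r=\sqrt k\,|\varepsilon_r|/\lambda=W_r\sqrt{k/r}$. Every $y\ge0$ satisfies $y^{4/3}\le1+(y^{4/3}\wedge y^4)$, so
$$
y_r^{4/3}\le1+w_r(1\vee W_r)^4=1+w_r+w_r(W_r^4-1)_+.
$$
On the event (S1.9), summing over any $k$-element set $S$ yields $\sum_{r\in S}y_r^{4/3}\le k+4k+k=6k$. Since $6^{3/4}<4$, the lemma holds with $M_0=4c_0$. $\square$

### S1.4 Conclusion of the proof

Let $\Delta=\widehat D-D$. Apply Lemma S3 to the samples $(U_{ti})_{t\in[n]}$ and $(U_{tj})_{t\in[n]}$, and denote the corresponding errors by $\varepsilon^{(i)}_r$ and $\varepsilon^{(j)}_r$. Then
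$$
\Delta_t=\varepsilon^{(j)}_{r_{tj}}-\varepsilon^{(i)}_{r_{ti}}.
$$
The sets $\{r_{ti}:t\in T\}$ and $\{r_{tj}:t\in T\}$ each have $k$ elements. They depend on the data, but Lemma S3 covers all such sets at once. Thus, with probability at least $1-(2M_0+8)e^{-\lambda^2/3}$, the conclusions of Lemma S2 hold together with
$$
\|\Delta\|_{T,4/3}\le8\delta.
$$
We work on this event. Since $|\Delta_t|\le2\log n$, (S1.1) gives
$$
\langle\Delta^2\rangle\le(2\log n)^{2/3}(8\delta)^{4/3}\lesssim\delta\,\{\delta(\log n)^2\}^{1/3}\le\delta.
$$
By Hölder's inequality,
$$
\begin{aligned}
\big|\operatorname{var}_T(\widehat D)-\operatorname{var}_T(D)\big|
&=\big|2\big\langle(D-\langle D\rangle)\Delta\big\rangle+\operatorname{var}_T(\Delta)\big|\\
&\le4\|D\|_{T,4}\|\Delta\|_{T,4/3}+\langle\Delta^2\rangle\lesssim\delta.
\end{aligned}
$$
Together with Lemma S2, this shows that
$$
\big|\widehat\Gamma^{(m)}_{ij}-\Gamma^{(m)}_{ij}\big|\lesssim\beta+\delta.
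$$

Using the normalization $1/(k+1)$, either for the centered sum of squares or for both sums in (3.1), changes the estimator by at most $2\langle\widehat D^2\rangle/k$. This is $\lesssim\delta$, because $\langle\widehat D^2\rangle\le2\langle D^2\rangle+2\langle\Delta^2\rangle\lesssim1$.

The diagonal entries of $\widehat\Gamma^{(m)}$ and $\Gamma^{(m)}$ vanish. A union bound over the at most $d^3$ choices of $(i,j,m)$ therefore proves the displayed bound of Theorem 1, with $M=2M_0+8$. The bound for $\widehat\Gamma$ follows from $\|\widehat\Gamma-\Gamma\|_\infty\le\max_m\|\widehat\Gamma^{(m)}-\Gamma^{(m)}\|_\infty$. $\square$

## S2. Auxiliary results

### S2.1 Chernoff's bound for uniform order statistics

For $r\in[n]$ and $z>0$,
$$
\mathbb P(nU_{(r)}>re^{z})\le e^{-r(e^z-1-z)}\le e^{-rz^2/2},\tag{S2.1}
$$
$$
\mathbb P(nU_{(r)}<re^{-z})\le e^{-r(e^{-z}-1+z)}\le e^{-r(z\wedge z^2)/3}.\tag{S2.2}
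$$
Indeed, for $\mu\le n$, the number $N$ of sample points in $[0,\mu/n]$ is binomial and satisfies $\mathbb Ee^{sN}\le\exp\{\mu(e^s-1)\}$ for all real $s$.

The event in (S2.1) is empty if $re^z>n$. Otherwise it implies $N\le r$ for $\mu=re^z$, and we apply Markov's inequality to $e^{-zN}$. The event in (S2.2) implies $N\ge r$ for $\mu=re^{-z}$, and we apply Markov's inequality to $e^{zN}$. Finally, $e^{-z}-1+z$ is at least $z^2/2-z^3/6\ge z^2/3$ for $z\le1$, and by convexity it is at least $z/e$ for $z\ge1$.

### S2.2 Bernstein's inequality

Let $A_1,\dots,A_k$ be independent copies of a variable $A$ with $|A|\le b$ and $\operatorname{Var}(A)\le\sigma^2$. Their average deviates from $\mathbb EA$ by more than $x>0$ with probability at most $2\exp\{-kx^2/(2\sigma^2+4bx/3)\}$ (Boucheron et al., 2013, Chapter 2). In particular, for $\lambda>0$,
$$
\mathbb P\bigg(\Big|\frac1k\sum_{t=1}^kA_t-\mathbb EA\Big|>\frac{2\sigma\lambda}{\sqrt k}+\frac{2b\lambda^2}{k}\bigg)\le2e^{-\lambda^2}.\tag{S2.3}
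$$

### S2.3 Hoeffding's covariance identity

For square integrable random variables $A$ and $B$ (Lehmann, 1966, Lemma 2),
$$
\operatorname{Cov}(A,B)=\iint_{\mathbb R^2}\big\{\mathbb P(A\le u,B\le v)-\mathbb P(A\le u)\mathbb P(B\le v)\big\}\,du\,dv.\tag{S2.4}
$$
The integrand is the covariance of two indicators. Its absolute value is bounded by the probability of either event and by that of either complement, and hence by
$$
\mathbb P(|A|\ge|u|)\wedge\mathbb P(|B|\ge|v|).\tag{S2.5}
$$
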